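# Edge-Partitioning into Hereditary Properties is Hard to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite family $\mathcal H$ of graphs, let $\chi_{\mathcal H}(F)$ be the least number of colours in an edge-colouring of $F$ with no monochromatic member of $\mathcal H$. Deciding whether $\chi_{\mathcal H}(F)\le 2$ is a classical NP-complete problem when $\mathcal H=\{K_3\}$. We prove that if no member of $\mathcal H$ is bipartite then, for every $q\ge2$, it is NP-hard to distinguish $\chi_{\mathcal H}(F)\le 2$ from $\chi_{\mathcal H}(F)>q$, even for graphs of bounded degree. In particular, given a union of two triangle-free graphs, it is NP-hard to cover it with any fixed number of triangle-free graphs. If instead $\mathcal H$ contains a forest, $\chi_{\mathcal H}$ can be approximated within a constant factor.

## 1 Introduction

Graphs are finite, and simple unless called multigraphs. Throughout, $\mathcal H$ is a finite non-empty family of graphs, each with at least two edges and no isolated vertices. A graph is *$\mathcal H$-free* if none of its subgraphs is isomorphic to a member of $\mathcal H$. Such graphs form a hereditary property, and $\chi_{\mathcal H}(F)$ is the least number of them into which the edges of $F$ can be partitioned. Thus $\chi_{\{H\}}(F)>q$ says that $F$ is *$q$-Ramsey* for $H$. A *colouring* of a graph is always an edge-colouring, and $G$ *maps to* $G'$ if there is a homomorphism from $G$ to $G'$.

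Deciding whether $\chi_{\{H\}}(F)\le 2$ is NP-complete when $H$ is a triangle or is 3-connected, by work of Burr [6]. The first case is the Monochromatic Triangle problem of [12]. Barsukov, Mottet and Perinti [4] classified many such problems with forbidden cliques and odd cycles; see also [3]. These are results about exact colouring, and hardness of the two-colour problem only excludes approximation ratios below $3/2$.

Much more is known when vertices are coloured. Dinur, Regev and Smyth [8] showed that it is NP-hard to colour a 2-colourable 3-uniform hypergraph with any fixed number of colours. Banakh, Barsukov and Nakajima [2] recently studied such promise problems for vertex-colourings without monochromatic cliques.

We settle the corresponding question for edges whenever all bipartite graphs are $\mathcal H$-free. Theorem 3.4 says that, for every $q\ge 2$, it is then NP-hard to distinguish $\chi_{\mathcal H}(F)\le2$ from $\chi_{\mathcal H}(F)>q$. We know of no earlier result of this kind, even for triangles and $q=3$.

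A simple example shows the difficulty. Suppose $F$ is a union of gadgets that overlap only in the edges of an induced matching, and each gadget is the union of two triangle-free graphs. The ends of the matching form two independent sets. Giving a new colour to the edges at each set shows that $\chi_{\{K_3\}}(F)\le4$, whatever the gadgets were meant to encode.

Our construction resembles the method of Farrugia and Richter [10], who extended a construction of Mihók [15]. From many copies of a graph they build one whose decompositions must respect a prescribed decomposition *uniformly*. The finitely many ways of failing are removed one at a time, and each step takes many copies of everything built so far. Farrugia [9] used the resulting graphs as gadgets for vertex-partitioning problems. In view of the example, we impose uniformity on a whole instance rather than on a gadget. Our steps are partite amalgamations in the sense of Nešetřil and Rödl [16], but each copies only a bounded neighbourhood, so the size stays linear.

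Section 2 recalls the Ramsey theorem that we need, and Section 3 uses it to reduce our problem to one about multigraphs of bounded degree. Section 4 collects tools from hardness of approximation, and Section 5 proves the multigraph problem hard. Section 6 treats forests and states the case that remains open.

## 2 Definitions and results from [18]

To *glue* two disjoint graphs is to identify a clique of order 0, 1 or 2 in one with a clique of the same order in the other. A graph *splits* if it can be obtained by gluing two graphs, each with fewer vertices. A *$K$-forest* is a graph obtained from copies of $K$, its *constituents*, by repeated gluing.

A set of copies of $B$ in some graph is a *forest of copies* if it can be listed so that each copy meets the union of its predecessors either in at most one vertex, or exactly in the ends of an edge that it shares with one of them.

We use the girth Ramsey theorem of Reiher and Rödl [18], in the ordered form stated in [19, Theorem 3.1].

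**2.1. Theorem [18, 19].** *For every vertex-ordered graph $B$ and integers $q,\ell\ge2$, there is a vertex-ordered graph with a set $\mathcal B$ of order-preserving copies of $B$ such that:*

*(a) every $q$-colouring makes some member of $\mathcal B$ monochromatic;*

*(b) any $n$ members of $\mathcal B$, where $2\le n\le\ell$, can be extended to a forest of copies by adding at most $n-2$ members of $\mathcal B$.* □

In particular, two members share at most a vertex or a common edge.

**2.2. Corollary.** *If $B$ is bipartite, with a left and a right side, then (a) and (b) can be satisfied in a bipartite graph by copies that preserve the sides.*

**Proof.** Order the left side before the right, and apply Theorem 2.1. Replace each vertex $v$ by two vertices $v^-$ and $v^+$, and let a copy use $v^-$ or $v^+$ according as $v$ is on its left or right. An edge $uv$ with $u<v$ becomes $u^-v^+$ in every copy containing it. So (a) is retained, shared edges remain shared, and no intersection grows. □

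## 3 Colourings that respect a plan

Until Section 6, no member of $\mathcal H$ is bipartite.

Let $K$ be a graph with a vertex partition $(W_0,W_1,W_2)$ in which $W_0$ is independent. A 2-colouring of $K$ is *admissible* if:

- all $W_0$–$W_1$ edges have one colour $x$;
- all $W_0$–$W_2$ edges have one colour $y$;
- if $x=y$, then all remaining edges have the other colour.

**3.1. Lemma.** *There are a graph $K$ and such a partition, into non-empty sets, for which:*

*(a) some $H_0\in\mathcal H$ maps to $K$;*

*(b) if a $K$-forest is 2-coloured so that every constituent is coloured admissibly, then no member of $\mathcal H$ maps to either colour class.*

We fix this $K$ and $H_0$. A homomorphism into a multigraph sends vertices to vertices and edges to edges, preserving incidence. A *plan* is a loopless multigraph $M$ with a set $\mathcal D$ of homomorphisms $K\to M$. It has *degree at most $\Delta$* if each vertex of $M$ lies on at most $\Delta$ edges, and in the image of at most $\Delta$ members of $\mathcal D$.

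A colouring of $M$ pulls back to a colouring of $K$ along each $d\in\mathcal D$. The plan is *admissible* if it has a 2-colouring whose pullbacks are all admissible. It is *$q$-Ramsey* if every $q$-colouring has a constant pullback.

**3.2. Theorem.** *Fix $q,\Delta\ge2$. From a plan of degree at most $\Delta$ one can construct, in polynomial time, a graph $F$ of bounded degree such that:*

*(a) if the plan is admissible, then $F$ has a 2-colouring in which no member of $\mathcal H$ maps to a colour class;*

*(b) if the plan is $q$-Ramsey, then $F$ is $q$-Ramsey for $H_0$.*

**3.3. Theorem.** *For every $q\ge2$ there is a $\Delta$ such that it is NP-hard to distinguish admissible plans from $q$-Ramsey plans, among plans of degree at most $\Delta$.*

Together these give our main result.

**3.4. Inapproximability Theorem.** *Let $\mathcal H$ be a finite family of non-bipartite graphs, and let $q\ge2$. It is NP-hard to distinguish graphs with $\chi_{\mathcal H}(F)\le2$ from graphs with $\chi_{\mathcal H}(F)>q$. This holds even if the maximum degree of $F$ is bounded by a constant depending on $\mathcal H$ and $q$.* □

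We prove Lemma 3.1 and Theorem 3.2 now, and Theorem 3.3 in Section 5. The lemma uses the standard decomposition of a graph along clique separators.

**Proof of Lemma 3.1.** Let $\mathcal T(K)$ be the class of subgraphs of $K$-forests. It is closed under gluing, so $K'\in\mathcal T(K)$ implies $\mathcal T(K')\subseteq\mathcal T(K)$.

Let $h$ be the largest order of a member of $\mathcal H$. Among the graphs of order at most $h$ to which some member of $\mathcal H$ maps, choose $K$ with $\mathcal T(K)$ inclusion-minimal. Then (a) holds, and $K$ is not bipartite.

Call a graph in $\mathcal T(K)$ *maximal* if no edge can be added to it without leaving $\mathcal T(K)$. A *brick* is a maximal graph that does not split.

A copy of a brick in a member of $\mathcal T(K)$ is induced, by maximality. Hence, when two members of $\mathcal T(K)$ are glued, every copy of a brick lies in one of them. By induction:

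($*$) If $K'\in\mathcal T(K)$, then every copy of a brick in a $K'$-forest lies in one constituent.

In particular, all bricks are subgraphs of $K$. Let $A$ be a brick of largest order.

Every maximal graph $J$ can be built by gluing on one brick at a time. Indeed, suppose $J$ splits into $J_1$ and $J_2$, with $J_2$ of least possible order. Both are maximal, since an edge that could be added to either could be added to $J$. If $J_2$ split into $J_3$ and $J_4$, the clique $J_1\cap J_2$ would lie in one of them, say $J_3$. Then $J$ would split into $J_1\cup J_3$ and the smaller graph $J_4$. So $J_2$ is a brick, and we apply induction to $J_1$.

Now extend $K$ to a maximal graph $K^*$ on the same vertices. Build $K^*$ from bricks $C_1,\dots,C_s$, with $C_i$ glued on along a clique $S_i$, where $S_1=\emptyset$. As $K$ contains a cycle, $A$ has at least three vertices. By the choice of $A$, every copy of $A$ in $K$ is one of the $C_i$.

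We choose the partition so that $W_0$ is independent and

($**$) each copy of $A$ in $K$ has a $W_0$–$W_1$ edge, a $W_0$–$W_2$ edge, and an edge with no end in $W_0$.

If $A$ has three vertices, then all bricks are complete, $K^*$ has chromatic number 3, and any partition into three independent sets will do.

Otherwise we distribute the vertices of $C_i-S_i$ for $i=1,\dots,s$ in turn. If $C_i\not\cong A$, they all go to $W_1$. If $C_i\cong A$, then $C_i$ is 2-connected, and $C_i-S_i$ is connected with at least two vertices. Let $w$ be the vertex of $S_i\cap W_0$ if there is one; if not, put any vertex $w$ of $C_i-S_i$ into $W_0$. This keeps $W_0$ independent in $K^*$. In either case $w$ has a neighbour $u$ in $C_i-S_i$, and another neighbour $u'$ in $C_i$. Put the remaining vertices into $W_1$ and $W_2$ so as to separate $u$ from $u'$. Since $C_i-w$ has an edge, ($**$) holds.

Finally, suppose a member of $\mathcal H$ maps to a colour class as in (b), with image $K'$. Then $\mathcal T(K')=\mathcal T(K)$ by the choice of $K$. So $A\in\mathcal T(K')$, and by ($*$) $K'$ contains a copy of $A$. This copy is monochromatic and, by ($*$) again, lies in one constituent of the $K$-forest. That contradicts ($**$) and admissibility. □

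**Proof of Theorem 3.2.** Fix $\ell$ at least as large as the number of edges of every member of $\mathcal H$.

A *graph over $M$* is a simple graph with a homomorphism to $M$, called its *projection*. Copies, homomorphisms and gluings of such graphs must commute with the projections. A *$\mathcal D$-forest* is a $K$-forest over $M$ in which each constituent is projected by a member of $\mathcal D$. A graph over $M$ is *tame* if each of its subgraphs with at most $\ell$ edges, and no isolated vertices, maps to a $\mathcal D$-forest.

Gluing two tame graphs gives a tame graph. To see this, take a subgraph $J$ with at most $\ell$ edges, contained in neither side. On each side take the edges of $J$, together with the glued edge if there is one. Each of these two graphs has at most $\ell$ edges, so it maps to a $\mathcal D$-forest. Now glue the two forests along the images of the common clique.

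Let $G_0$ consist of one disjoint copy of $H_0$ for each $d\in\mathcal D$, projected by following a fixed homomorphism $H_0\to K$ with $d$. Clearly $G_0$ is tame.

*Construction.* Given a tame graph $G$ and an edge $x$ of $M$, with ends $a$ and $b$, we define a graph $G^x$ over $M$.

Let $B$ be the bipartite graph whose vertices are those of $G$ over $a$ and $b$, and whose edges are those over $x$. If $B$ has no edges, put $G^x=G$. Otherwise let $\{B_1,\dots,B_m\}$ be the system given by Corollary 2.2.

Call a vertex *near* if its projection is within distance $\ell$ of $\{a,b\}$ in $M$, and *far* otherwise. Take copies $G_1,\dots,G_m$ of $G$. Identify the copy of $B$ in $G_i$ with $B_i$, and identify the $m$ copies of each far vertex. The result is $G^x$.

Two of the $G_i$ share only the subgraph on the far vertices, and at most a vertex or an edge of $B$. No far vertex is adjacent to a vertex of $B$. So $G^x$ is simple, and its projection is well defined. By Theorem 2.1(a), every $q$-colouring of $G^x$ has a copy of $G$ in which all edges over $x$ have one colour.

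We claim that $G^x$ is tame. It is enough to consider a connected subgraph $J$ with at most $\ell$ edges.

- If $J$ has no vertex over $a$ or $b$, then identifying the $G_i$ maps $J$ to $G$, which is tame.
- Otherwise all vertices of $J$ are near. Let $N_i$ be the subgraph of $G_i$ induced by the near vertices. Then $J$ lies in the union of at most $\ell$ of the $N_i$. Extend the corresponding $B_i$ to a forest of copies. The $N_i$ meet only within the $B_i$, so $J$ lies in a graph obtained by repeatedly gluing tame graphs.

*The graph $F$.* Starting from $G_0$, apply the construction once for each edge of $M$, and call the result $F$.

The order of the steps matters. Divide the edges of $M$ greedily into *rounds*, so that edges in the same round have disjoint neighbourhoods of radius $\ell$. The number of rounds is bounded in terms of $\Delta$ and $\ell$. Process the rounds one after another.

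Initially at most $\Delta|V(H_0)|$ vertices lie over each vertex of $M$. Suppose at most $s$ do so when a round begins. During the round, the set of vertices over a given vertex changes at most once. Its size is multiplied by at most $m$, where $m$ depends only on $q$, $\ell$ and a graph $B$ of order at most $2s$.

Thus boundedly many vertices of $F$ lie over each vertex of $M$. It follows that $F$ has linear size and bounded degree. Only finitely many systems from Corollary 2.2 are ever needed, so the construction takes polynomial time.

For (a), pull the given 2-colouring of $M$ back to $F$. If a member of $\mathcal H$ mapped to a colour class then, by tameness, it would map to a colour class of a $\mathcal D$-forest. This contradicts Lemma 3.1(b).

For (b), take a $q$-colouring of $F$ and go through the steps in reverse. We obtain a copy of $G_0$ in which the colour of an edge depends only on its projection. This defines a colouring of $M$, with unused edges coloured arbitrarily. Its pullback along some $d\in\mathcal D$ is constant, and the corresponding copy of $H_0$ is monochromatic. □

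## 4 Definitions and results from hardness of approximation

An instance of *Label Cover* consists of a bipartite graph with sides $U$ and $V$, an alphabet $\Sigma$, and a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge $uv$, where $u\in U$. A labelling $\lambda:U\cup V\to\Sigma$ *satisfies* $uv$ if $\pi_{uv}(\lambda(u))=\lambda(v)$. The *value* of the instance is the largest fraction of edges that a labelling can satisfy.

The PCP theorem [1], in its bounded-occurrence form [11], and parallel repetition [17] give the following.

**4.1. Theorem [1, 11, 17].** *For every $\eta>0$ there is a $D$ such that it is NP-hard to distinguish value $1$ from value at most $\eta$, among instances whose maximum degree and alphabet size are at most $D$.* □

As in [8], we use Lovász's theorem [14]: for $n\ge2s$, the disjointness graph on the $s$-subsets of an $n$-set has chromatic number $n-2s+2$.

**4.2. Lemma.** *Let the subsets of an $n$-set be given $\kappa<n$ colours. Then two subsets of the same colour cover the set and have at most $\kappa$ common elements.*

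**Proof.** Choose $s\ge1$ with $n-2s\in\{\kappa-1,\kappa\}$, and give each $s$-set the colour of its complement. Two disjoint $s$-sets receive the same colour. Take their complements. □

We next arrange an instance in levels. This is a variant of the multilayered and smooth constructions of [7, 13]. Fix $L\ge2$ and $0<\eta<1$, and let $N$ be a constant specified below.

For each $s\in\{1,\dots,N\}$ choose a uniformly random edge $u_sv_s$, and a time $\tau_s\in\{2,\dots,L\}$ with $\Pr[\tau_s=j]$ proportional to $\eta^{-j}$. All choices are independent. For $1\le j\le L$, let $X_j$ be the $N$-tuple whose entry $s$ is $u_s$ if $j<\tau_s$, and $v_s$ otherwise. Then $X_1,\dots,X_L$ is a Markov chain. We take $N$ so large that each $j\in\{2,\dots,L\}$ occurs among the $\tau_s$ with probability at least $1-\eta$.

A *question of level $j$* is a possible value of $X_j$; questions of different levels are regarded as distinct. If $X$ has level $j$, and $\mathcal Y$ is a set of questions of level $k>j$, we put
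$$\mu_X(\mathcal Y)=\Pr[X_k\in\mathcal Y\mid X_j=X].$$
We say that $Y$ *follows* $X$ if $\mu_X(\{Y\})>0$. This relation is transitive.

Let $\Omega=\Sigma^N$. If $Y$ follows $X$, define $\pi_{XY}:\Omega\to\Omega$ by applying $\pi_{uv}$ in each coordinate where $X$ has $u\in U$ and $Y$ has $v\in V$, and the identity elsewhere. If also $Z$ follows $Y$, then $\pi_{XZ}=\pi_{YZ}\circ\pi_{XY}$.

**4.3. Lemma.** *Suppose the instance has value at most $\eta$. Give each question $Y$ of level $j+1$ a list $\Lambda(Y)\subseteq\Omega$ of size at most $r$. For $X$ of level $j$, let*
$$p(X)=\max_{\alpha\in\Omega}\ \mu_X\{Y:\pi_{XY}(\alpha)\in\Lambda(Y)\}.$$
*Then $\mathbb E\,p(X_j)\le2r\eta$.*

**Proof.** By the union bound, it suffices to show that for any $\Omega$-valued functions $\alpha$ and $\beta$, the event
$$\pi_{X_jX_{j+1}}(\alpha(X_j))=\beta(X_{j+1})$$
has probability at most $2\eta$.

Except with probability at most $\eta$, there is a first $s$ with $\tau_s=j+1$. Condition on all the times, and on all the edges other than $u_sv_s$. Now $X_j$ depends only on $u_s$, and $X_{j+1}$ only on $v_s$. So coordinate $s$ of $\alpha$ and $\beta$ defines a labelling. The event requires this labelling to satisfy the random edge $u_sv_s$, which has probability at most $\eta$. □

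The rapid growth of the probabilities $\Pr[\tau_s=j]$ makes one step of the chain almost independent of later levels.

**4.4. Lemma.** *Let $X$ have level $j$, and let $\mathcal Y$ be a set of questions of level $k\ge j+2$. Given $X_j=X$, the random variable $\mu_{X_{j+1}}(\mathcal Y)$ has mean $\mu_X(\mathcal Y)$ and variance at most $\eta$.*

**Proof.** The mean is given by the Markov property. Condition throughout on $X_j=X$, so that the entries of $X_k$ are independent. Put
$$\rho=\Pr[\tau_1=j+1]\big/\Pr[j<\tau_1\le k]\le\eta .$$
We can generate $X_{j+1}$ from $X_k$ as follows. Choose a set $W$ containing each coordinate independently with probability $\rho$. Then copy $X_k$ on $W$, and $X$ elsewhere.

Let $\phi=\sum_S\phi_S$ be the orthogonal (Efron–Stein) decomposition of the indicator of $X_k\in\mathcal Y$. Its conditional expectation given $W$ and $X_k|_W$ is $\sum_{S\subseteq W}\phi_S$. This has variance
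$$\sum_{S\ne\emptyset}\rho^{|S|}\,\mathbb E\,\phi_S^2\le\rho.$$
Since $X_{j+1}$ is a function of $W$ and $X_k|_W$, conditioning only on $X_{j+1}$ cannot give a larger variance. □

## 5 Hardness of colouring plans

Let $R$ be such that every $q$-colouring of $K_R$ has a monochromatic clique of order $n_0:=|W_1\cup W_2|+1$.

We use one level for each pair $(i,\theta)$, where $1\le i\le R$ and $\theta$ is a $q$-colouring of the complete graph on $\{i+1,\dots,R\}$. Number these pairs $1,\dots,L$ in order of non-decreasing $i$. The colouring $\theta$ will serve as a guess about later levels. Note that $L$ depends only on $q$ and $K$.

Given an instance of Label Cover, we define a plan. The vertices of $M$ are the questions. Whenever $Y$ follows $X$, we join them by one edge $(X,Y,g)$ for each subset $g\subseteq\Omega$.

The set $\mathcal D$ consists of all homomorphisms $K\to M$ of the following form.

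1. All of $W_0$ is sent to one question $X$. The other vertices are sent to questions of distinct later levels. Of any two of these questions, including $X$, the later follows the earlier.
2. The $W_0$–$W_1$ edges all use one subset $g$, and the $W_0$–$W_2$ edges all use one subset $h$, where $g\cup h=\Omega$.
3. Each remaining edge is sent to some $(Y,Z,f)$ with $f\cap\pi_{XY}(g\cap h)=\emptyset$.

For fixed $\eta$ and $D$, this plan has bounded degree and can be constructed in polynomial time.

**5.1. Lemma.** *If the instance has value 1, the plan is admissible.*

**Proof.** A labelling that satisfies every edge gives each question $X$ an element $\alpha_X\in\Omega$, with $\pi_{XY}(\alpha_X)=\alpha_Y$. Colour $(X,Y,g)$ red if $\alpha_X\in g$, and blue otherwise.

Consider a member of $\mathcal D$. If its edges using $g$ and $h$ have the same colour, then $\alpha_X\in g\cap h$ and they are red. By condition 3, all its remaining edges are then blue. □

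For the converse, fix a $q$-colouring $c$ of $M$. The use of Lemma 4.2 together with many disjoint small sets comes from [8] and its later proofs [5, 20]. The extra difficulty here is that $c(X,Y,g)$ depends on $Y$, whereas the list we extract must depend on $X$ alone.

**5.2. Lemma.** *For each integer $t\ge1$ and each $0<\varepsilon\le1$, there are $r$, $t'$ and $0<\varepsilon'\le\varepsilon$, depending only on $t,\varepsilon,q,L$, such that every question $X$ of level $j<L$ has a list $\Lambda(X)\subseteq\Omega$ of size at most $r$ with the following property.*

*Let $T\subseteq\Omega\setminus\Lambda(X)$ have size at most $t$. For each $k>j$, let $\mathcal Y_k$ be a set of questions of level $k$ with $\mu_X(\mathcal Y_k)\ge\varepsilon$. Then there are $g,h\subseteq\Omega$, and colours $\gamma_k$ for $k>j$, such that:*

*(a) $g\cup h=\Omega$, $\ |g\cap h|\le t'$ and $g\cap T=\emptyset$;*

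*(b) for every $k>j$ and each $f\in\{g,h\}$,*
$$\mu_X\{Y\in\mathcal Y_k: c(X,Y,f)=\gamma_k\}\ge\varepsilon'.$$

**Proof.** Put $\kappa=q^L$, $m=\kappa+1$, $\zeta=\varepsilon^L$ and $n=\lceil2m/\zeta\rceil$. We take
$$r=nt,\qquad t'=\kappa t,\qquad \varepsilon'=\frac{\zeta}{2q\binom nm}.$$

Call a set $T\subseteq\Omega$ of size at most $t$ *bad* if the conclusion fails for some choice of sets $\mathcal Y_k$ of measure at least $\varepsilon$. We show that there is no sequence $T^1,\dots,T^n$ of pairwise disjoint bad sets, even if the empty set may be repeated. We can then let $\Lambda(X)$ be the union of a longest such sequence, since this meets every bad set.

Suppose $T^1,\dots,T^n$ exist, with witnesses $\mathcal Y^i_k$. Choose one question of each level $k>j$, independently according to $\mu_X$. Each box $\prod_k\mathcal Y^i_k$ has probability at least $\zeta$. So the random point lies in at least $m$ boxes with probability at least $\zeta-m/n\ge\zeta/2$.

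Hence some $m$ boxes, say the first $m$, have an intersection of probability at least $q\varepsilon'$. In particular, each set $\mathcal Z_k=\bigcap_{i\le m}\mathcal Y^i_k$ has $\mu_X(\mathcal Z_k)\ge q\varepsilon'$.

Give each $f\subseteq\Omega$ a *type*, which records for every $k>j$ a most likely value of $c(X,Y,f)$ for $Y\in\mathcal Z_k$. There are at most $\kappa$ types.

Divide $\Omega$ into *cells*: the sets $T^1,\dots,T^m$, and the remaining singletons. Apply Lemma 4.2 to the index set of the cells. We get two collections of cells that together contain every cell, share at most $\kappa$ cells, and whose unions $g$ and $h$ have the same type $(\gamma_k)$.

Thus $g\cup h=\Omega$ and $|g\cap h|\le\kappa t$. Since $m>\kappa$, some $T^i$ with $i\le m$ is omitted by one collection, say that of $g$. As $\mathcal Z_k\subseteq\mathcal Y^i_k$, both (a) and (b) hold for $T^i$ and its witnesses. This is a contradiction. □

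**Proof of Theorem 3.3.** By Theorem 4.1 and Lemma 5.1, it suffices to find $\eta>0$, depending only on $q$ and $K$, for which value at most $\eta$ makes the plan $q$-Ramsey.

*Constants.* Put $t_1=\varepsilon_1=1$. For $j<L$, let $r_j,t'_j,\varepsilon'_j$ be given by Lemma 5.2 for $t_j$ and $\varepsilon_j$, and put
$$t_{j+1}=t_j+t'_j,\qquad\varepsilon_{j+1}=\varepsilon'_j/2.$$
Let $r=\max_j r_j$ and $\delta=\varepsilon_L/(t_L+2)$. None of these numbers depends on $\Omega$ or $\eta$. Choose $\eta$ so that
$$L\eta/\varepsilon_L^2\le\delta\qquad\text{and}\qquad 2rL\eta<\delta^L .$$

Suppose the value is at most $\eta$, and let $c$ be any $q$-colouring of $M$. Give the questions of each level $j<L$ the lists of Lemma 5.2 for $t_j$ and $\varepsilon_j$. Give those of level $L$ empty lists. Define $p$ as in Lemma 4.3.

Call every question of level $L$ *good*. Call a question $X$ of level $j<L$ *good* if $p(X)\le\delta$, and the questions of level $j+1$ that are not good have $\mu_X$-measure at most $\delta$.

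Let $b_j$ be the probability that $X_j$ is not good. Lemma 4.3 and Markov's inequality give $b_j\le(2r\eta+b_{j+1})/\delta$. Hence $b_1\le2rL\eta/\delta^L<1$, and some question $Y_1$ of level 1 is good.

*A chain of questions.* We construct $Y_1,\dots,Y_L$, each following its predecessor. At the start of step $j$ we have:

(i) a good question $Y_j$ of level $j$;

(ii) a set $T_j\subseteq\Omega\setminus\Lambda(Y_j)$ with $|T_j|\le t_j$;

(iii) for each $k>j$, a set $\mathcal Y_k$ of questions of level $k$ with $\mu_{Y_j}(\mathcal Y_k)\ge\varepsilon_j$.

Initially $T_1=\emptyset$, and $\mathcal Y_k$ is the whole of level $k$.

For $j<L$, Lemma 5.2 gives sets $g_j,h_j$ and colours $\gamma(j,k)$ for $k>j$. For each $k>j$ we select $f_{jk}\in\{g_j,h_j\}$, by a rule given below, and replace $\mathcal Y_k$ by
$$\{Y\in\mathcal Y_k:\ Y\text{ follows }Y_j\text{ and }c(Y_j,Y,f_{jk})=\gamma(j,k)\}.$$
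Whatever the rule, this set has $\mu_{Y_j}$-measure at least $\varepsilon'_j=2\varepsilon_{j+1}$.

Draw $Y_{j+1}$ according to $\mu_{Y_j}$, and put
$$T_{j+1}=\pi_{Y_jY_{j+1}}\bigl(T_j\cup(g_j\cap h_j)\bigr).$$
Since $Y_j$ is good, (i) fails at step $j+1$ with probability at most $\delta$, and (ii) fails with probability at most $t_{j+1}\delta$. By Lemma 4.4 and Chebyshev's inequality, (iii) fails with probability at most $L\eta/\varepsilon_{j+1}^2\le\delta$.

The total is at most $\varepsilon_L$, which is less than $\mu_{Y_j}(\mathcal Y_{j+1})$. So we can fix $Y_{j+1}\in\mathcal Y_{j+1}$ satisfying (i)–(iii).

When the construction ends, we have
$$c(Y_j,Y_k,f_{jk})=\gamma(j,k)\qquad(j<k\le L),\tag{1}$$
$$g_k\cap\pi_{Y_jY_k}(g_j\cap h_j)=\emptyset\qquad(j<k<L).\tag{2}$$
Here (2) holds because $\pi_{Y_jY_k}(g_j\cap h_j)\subseteq T_k$.

*The rule.* Let level $j$ be the pair $(i,\theta)$. For $i<x\le R$, let $j(x)$ be the level $(x,\theta')$, where $\theta'$ is the restriction of $\theta$ to $\{x+1,\dots,R\}$. Extend $\theta$ to $\{i,\dots,R\}$ by giving each pair $ix$ the colour $\gamma(j,j(x))$. These colours are known before the $f_{jk}$ have to be selected.

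If the extended colouring has a monochromatic $n_0$-clique with least element $i$, choose one. Choose also a bijection from its other elements to $W_1\cup W_2$, and put $f_{j,j(x)}=h_j$ for those $x$ that correspond to $W_2$. In every other case put $f_{jk}=g_j$.

*The correct guesses.* Define levels $a_R,a_{R-1},\dots,a_1$ in turn by $a_i=(i,\theta_i)$, where
$$\theta_i(xy)=\gamma(a_x,a_y)\qquad(i<x<y\le R).$$
For $j=a_i$ we then have $j(x)=a_x$. So the extended colouring used at step $a_i$ is the restriction to $\{i,\dots,R\}$ of the colouring $xy\mapsto\gamma(a_x,a_y)$ of $K_R$.

This colouring of $K_R$ has a monochromatic $n_0$-clique. Let $i$ be the largest number that is the least element of such a clique, and put $j=a_i$. At step $j$ the rule chose such a clique and a bijection. By the maximality of $i$, at each step $a_x$ with $i<x<R$ the rule selected only $g_{a_x}$.

Send $W_0$ to $Y_j$, and send the vertex of $W_1\cup W_2$ corresponding to $x$ to $Y_{a_x}$. If the ends of an edge of $K$ go to $Y_k$ and $Y_{k'}$, with $k<k'$, send the edge to $(Y_k,Y_{k'},f_{kk'})$.

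The $W_0$–$W_1$ edges use $g_j$, and the $W_0$–$W_2$ edges use $h_j$. Every other edge uses some $g_k$ with $k>j$. By (2) this homomorphism is in $\mathcal D$, and by (1) the pullback of $c$ along it is constant. So the plan is $q$-Ramsey. □

## 6 Related results

Theorem 3.4 shows that, unless P = NP, no polynomial-time algorithm finds an $\mathcal H$-free colouring whose number of colours is bounded by any function of $\chi_{\mathcal H}(F)$. For cliques, the hardness persists when the input has no larger clique.

**6.1. Corollary.** *For $s\ge3$ and $q\ge2$, it is NP-hard to distinguish unions of two $K_s$-free graphs from graphs that are $q$-Ramsey for $K_s$, even among $K_{s+1}$-free graphs of bounded degree.*

**Proof.** Here $K=K_s$, and every $K$-forest has chromatic number $s$. Take $\ell\ge\binom{s+1}2$ in the proof of Theorem 3.2. Tameness then excludes $K_{s+1}$ from $F$. □

Some hypothesis on $\mathcal H$ is necessary, as the following routine observation shows.

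**6.2. Proposition.** *If $\mathcal H$ contains a forest, then $\chi_{\mathcal H}$ can be approximated within a constant factor in polynomial time.*

**Proof.** Let $h$ be the largest order of a member of $\mathcal H$, and let $k=\chi_{\mathcal H}(F)$. The algorithm can try each value of $k$ in turn.

An $\mathcal H$-free graph has no subgraph of minimum degree at least $h$, so $F$ is $2hk$-degenerate. It can therefore be divided into $2hk$ forests, and so into $4hk$ star forests. This suffices unless $\mathcal H$ contains a star forest.

In that case an $\mathcal H$-free graph has fewer than $h$ vertices of degree at least $h$. So $F$ has fewer than $hk$ vertices of degree at least $hk$. There are four possibilities.

- If $\mathcal H$ contains neither a star nor a matching, use one star at each of these vertices, and $2hk$ matchings for the rest.
- If it contains a star but no matching, $F$ has maximum degree less than $hk$. Use $2hk$ matchings.
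- If it contains a matching but no star, use one star at each of the fewer than $2hk$ vertices of a maximal matching.
- If it contains both, $F$ has at most $2h^2k$ edges. Give each its own colour. □

Nor can we freely enlarge the forbidden graph on the negative side of Theorem 3.4. In a 2-colouring with no monochromatic triangle, every $K_5$ has exactly five red edges. So the equations $\sum_{e\in E(C)}x_e=1$, one for each copy $C$ of $K_5$, are solvable over $GF(2)$, and any solution is a 2-colouring with no monochromatic $K_5$. We do not know whether a monochromatic $K_4$ can be avoided efficiently with a bounded number of colours.

Theorem 3.4 and Proposition 6.2 do not cover families that contain a bipartite graph but no forest. Identifying the far vertices in the proof of Theorem 3.2 can create new copies of bipartite graphs, and we do not see how to prevent this. The simplest open case is the following.

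*Is it NP-hard, for every $q$, to distinguish unions of two $C_4$-free graphs from graphs that are $q$-Ramsey for $C_4$?*
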